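\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[The singular subelliptic $p$-Laplace equation]{Weak and viscosity
solutions of the singular subelliptic $p$-Laplace equation: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Subelliptic $p$-Laplace equation, viscosity solutions,
characteristic set}
\subjclass[2020]{35H20, 35J92, 35D40, 35D30}

\begin{abstract}
We consider the $p$-Laplace equation, $1<p<2$, for systems of vector fields
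that are invariant under transversal translations and have either corank one,
with no restriction on the step, or step two. For smooth fields we prove that
viscosity supersolutions are weak supersolutions for all such $p$, however
close to one. For fields of class $C^k$, $k\ge2$, this is true if
$p\ge 1+\frac1k$ and can fail for every smaller $p$.
\end{abstract}
\maketitle

\section{Introduction}

The subelliptic $p$-Laplace equation
\begin{equation}\label{eq:plap}
-\Delta_p u:=\sum_{i=1}^n X_i^*\big(\abs{Xu}^{p-2}X_iu\big)=0,
\end{equation}
where $X_1,\dots,X_n$ are vector fields and $Xu=(X_1u,\dots,X_nu)$, describes
the minimizers of
\[
\int_\Omega\abs{Xu}^p .
\]
Its variational theory is set in terms of weak solutions, whereas mean value
formulas and games lead to viscosity solutions. One would like to know that
these are the same functions.

For $1<p<2$ the operator is singular on the \emph{characteristic set}
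$\{Xu=0\}$, and the definition of a viscosity solution asks for nothing there.
The equivalence therefore contains a removability theorem: no part of the flux
$\abs{Xu}^{p-2}Xu$ may be created on this set. The closer $p$ is to one, the
more slowly the flux decays near the set, and the more delicate the question
becomes.

In the Euclidean case the equivalence is due to Juutinen, Lindqvist and
Manfredi \cite{jlm}. A direct proof was given by Julin and Juutinen \cite{jj},
who removed the singularity by an inf-convolution with a kernel $\abs{x-y}^q$,
$q>\frac p{p-1}$. Degenerate linear equations were treated by Ishii \cite{i}.
Bieske \cite{b1}, \cite{b2} extended the result of \cite{jlm} to the Heisenberg
group and to Carnot groups. For general H\"ormander vector fields, continuous
weak solutions were shown to be viscosity solutions in \cite{cgpv}, and
comparison results for viscosity solutions outside groups can be found in
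\cite{bb}, \cite{m}. We are not aware of a proof that viscosity solutions of the
singular equation are weak solutions even for the Martinet fields
$\partial_{x_1}$, $\partial_{x_2}+x_1^2\partial_t$.

In this paper, we answer the question for the fields
\begin{equation}\label{eq:fields}
X_i=\sum_{j=1}^n a_{ij}(x)\,\partial_{x_j}
+\sum_{l=1}^d F_{il}(x)\,\partial_{t_l},\qquad i=1,\dots,n,
\end{equation}
where the matrix $(a_{ij})$ is invertible, and either $d=1$ or the system has
step two. The case $d=1$ is the local form of any sub-Riemannian structure of
corank one with a transversal Killing field. It includes Sasakian manifolds,
the Martinet fields, and systems of arbitrarily high or infinite step. If the
coefficients are smooth, the two notions coincide for every $1<p<2$. More
precisely, we prove in Section \ref{sec:pos} that coefficients of class $C^k$,
$k\ge2$, suffice as soon as
\[
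p\ge 1+\frac1k .
\]
This threshold is exact. For each smaller $p$ we construct in Section
\ref{sec:neg} fields of class $C^k$ for which the linear function $u=t$ is a
viscosity solution but not a weak solution.

In the Euclidean space, the kernel $\abs{x-y}^q$ is flat precisely where the
equation is singular. This is no longer so for \eqref{eq:fields}, since $Xu$
may vanish where $Du$ does not. We use the kernel of \cite{jj}, with
$q=\frac p{p-1}$, only in the $t$-variables, and for a different purpose: it
gives a weighted estimate for the derivatives of $D_tu$. The supersolution is
then approximated from below by solutions $z$ of obstacle problems, and the main
step is to bound
\begin{equation}\label{eq:goal}
\int \abs{Xz}^{p-2}\abs{X^2z}
\end{equation}
uniformly. The flux thus has an integrable derivative, and the characteristic
set can be cut out at no cost. The bound for \eqref{eq:goal} comes from a
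Bochner formula with a weight. Powers of the gradient are the classical choice,
see e.g.\ \cite{ds}, \cite{s}. Here the weight must also record the length scale
on which the commutators are felt, in the spirit of \cite{nsw}. The number $k$
enters through the absolute continuity of roots of smooth functions \cite{t},
\cite{gg}.

We do not settle the problem for all systems of vector fields. The invariance in
$t$ is essential for our proof, and so is a condition on the commutators which
fails, for example, in the Engel group. Within the above class, the equivalence
gives a comparison principle for continuous viscosity solutions and the
removability of the characteristic set for $C^1$ solutions. For the role of the
latter property in Euclidean theorems of Rad\'o type, see \cite{jl}.

\tableofcontents

\section{Notions of solutions}\label{sec:notions}

Throughout the paper $1<p<2$ and $k\ge2$ is an integer. The sets $U\subset\R^n$
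and $\Omega\subset U\times\R^d$ are open, the coefficients in \eqref{eq:fields}
belong to $C^k(U)$, and $\abs{\cdot}$ is the Euclidean norm of a vector or a
tensor. Since $(a_{ij})$ is invertible, we can write
\begin{equation}\label{eq:comm}
[X_i,X_j]=\sum_{s=1}^n c_{ijs}(x)X_s+B_{ij}(x)\cdot D_t
\end{equation}
with $c_{ijs}\in C^{k-1}(U)$ and $B_{ij}\in C^{k-1}(U;\R^d)$. For
$\lambda\in\R^d$, let $\lambda\cdot B$ be the matrix $(\lambda\cdot B_{ij})$.
Our structural assumption is that
\begin{equation}\label{eq:H}
\abs{\lambda}\abs{B(x)}\le C\abs{\lambda\cdot B(x)}
\qquad\text{for all }\lambda\in\R^d,
\end{equation}
with $C$ locally bounded in $U$. This is automatic if $d=1$. It also holds in
step two, that is, when the vectors $B_{ij}(x)$ span $\R^d$ for every $x$. We do
not assume H\"ormander's condition.

The formal adjoint of $X_i$ is $X_i^*=-X_i-b_i$, where
$b_i=\sum_j\partial_{x_j}a_{ij}$. If $\varphi\in C^2$ and $X\varphi\ne0$, then
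\[
\Delta_p\varphi=\abs{X\varphi}^{p-2}\Big(\tr X^2\varphi
+(p-2)X^2\varphi\,\frac{X\varphi}{\abs{X\varphi}}\cdot
\frac{X\varphi}{\abs{X\varphi}}+b\cdot X\varphi\Big),
\]
where $X^2\varphi=(X_iX_j\varphi)$. A smooth positive density depending only on
$x$ can be included in the energy by multiplying the fields by its $p$-th root.

\begin{definition}
A function $u\in L^p_{\loc}(\Omega)$ with $Xu\in L^p_{\loc}(\Omega)$ is a
\emph{weak supersolution} to \eqref{eq:plap} if
\[
\int_\Omega\abs{Xu}^{p-2}Xu\cdot X\psi\ge0
\]
whenever $0\le\psi\in C_0^\infty(\Omega)$.
\end{definition}

By Friedrichs' lemma \cite{f}, the usual chain rule holds in this Sobolev class,
and any compactly supported $\psi\ge0$ with $\psi,X\psi\in L^p$ may be used as a
test function.

\begin{definition}\label{def:visc}
A locally bounded, lower semicontinuous function $u$ is a \emph{viscosity
supersolution} to \eqref{eq:plap} if $\Delta_p\varphi(P)\le0$ whenever
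$\varphi\in C^2$, $u-\varphi$ has a local minimum at $P\in\Omega$, and
$X\varphi(P)\neq0$.
\end{definition}

In both senses, $u$ is a \emph{subsolution} if $-u$ is a supersolution, and a
\emph{solution} if it is both. Some variants of Definition \ref{def:visc} impose
a further condition when $X\varphi(P)=0$; Theorem \ref{thm:main} below applies
to them a fortiori. One of the two implications is standard, cf.\ \cite{jlm},
\cite{cgpv}.

\begin{lemma}\label{lem:easy}
A continuous weak supersolution is a viscosity supersolution.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ touches $u$ from below at $P$, with $X\varphi(P)\ne0$ and
$\Delta_p\varphi(P)>0$. After subtracting $\abs{\,\cdot-P}^4$ from $\varphi$, we
find a ball centered at $P$ in which $\Delta_p\varphi>0$ and in which
$\psi=(\varphi+\delta-u)_+$ has compact support for small $\delta>0$. Then
\[
0\le\int\big(\abs{X\varphi}^{p-2}X\varphi-\abs{Xu}^{p-2}Xu\big)\cdot X\psi
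\le-\int\psi\,\Delta_p\varphi<0,
\]
which is absurd.
\end{proof}

\section{The case $p\ge1+\frac1k$}\label{sec:pos}

In this section, we prove our main result.

\begin{theorem}\label{thm:main}
Suppose that the fields \eqref{eq:fields} are of class $C^k$ and satisfy
\eqref{eq:H}, and let $1+\frac1k\le p<2$. If $u$ is a viscosity supersolution to
\eqref{eq:plap} in $\Omega$, then it is a weak supersolution to \eqref{eq:plap}
in $\Omega$.
\end{theorem}

The claim is local. After a translation in $t$, we may thus fix a ball $O$ and
$T>0$ with $\overline O\times[-T,T]^d\subset\Omega$, and it is enough to prove
the claim in
\[
Z=\tfrac12O\times(-\tfrac T2,\tfrac T2)^d .
\]
Adding a constant, we may assume that $1\le u\le M$ on
$\overline O\times[-T,T]^d$. We redefine $u$ to be $1$ where $\abs{t_l}=T$ for
some $l$, and extend it $2T$-periodically in each $t_l$. The result is lower
semicontinuous on the closure of
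\[
Q=O\times\big(\R^d/(2T\mathbb Z)^d\big).
\]

There will be three parameters: $\nu>0$ is small, $\Lambda\ge1$ is large, and
$\kappa>0$ is small depending on the other two. Unless otherwise stated, the
constants $c$ and $C$ may depend on $\nu$, $\Lambda$, a cut-off function and the
fixed data, but \emph{not on $\kappa$}.

We use the convolutions
\begin{equation}\label{eq:conv}
\begin{split}
u_\nu(x,t)&=\min_{s\in\R^d}\Big(u(x,s)+\frac1\nu\sum_{l=1}^d
\abs{t_l-s_l}^q\Big),\qquad q=\frac p{p-1},\\
w(x,t)&=\min_{y\in\overline O}\Big(u_\nu(y,t)+
\frac{\abs{x-y}^2}{\kappa^{12}}\Big).
\end{split}
\end{equation}
The second one is much finer than the first and serves only to make $w$
semiconcave. Before the proof of Theorem \ref{thm:main} we state three lemmas,
which are proved in the appendices. For $\tau\in\R^d$ we write
$w_\tau(x,t)=w(x,t+\tau)$, and we let $\theta(s)=\abs s^{p-2}s$.

\begin{lemma}\label{lem:conv}
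The functions \eqref{eq:conv} have the following properties.
\begin{itemize}
\item[(i)] $1\le w\le u_\nu\le u$, $w\uparrow u_\nu$ as $\kappa\downarrow0$, and
$u_\nu\uparrow u$ as $\nu\downarrow0$.
\item[(ii)] Both $u_\nu$ and $w$ are $L$-Lipschitz in $t$, with $L$ independent
of $\kappa$. Moreover, $w$ is semiconcave, and
\[
\abs{Dw}\le C\kappa^{-6},\qquad D^2w\le C\kappa^{-12}I,\qquad
\partial_{t_l}^2w\le C .
\]
\item[(iii)] If $\tau$ is parallel to a coordinate axis, then
\[
\theta(w_\tau-w)+\theta(w_{-\tau}-w)\le C\abs\tau^p .
\]
\item[(iv)] If $w$ is twice differentiable at $(x,t)\in Z$, then
$(Dw,D^2w)(x,t)$ belongs to the subjet $J^{2,-}u(y,s)$ at some
$(y,s)\in O\times(-T,T)^d$ with $\abs{x-y}\le C\kappa^6$.
\end{itemize}
\end{lemma}

Next we regularize the operator. As in the regularity theory for the Heisenberg
group, see e.g.\ \cite{z}, we complete the system by short vertical fields:
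\[
Y_i=X_i\quad(1\le i\le n),\qquad Y_{n+l}=\kappa^2\partial_{t_l}\quad(1\le l\le d).
\]
We extend $b$, $c_{ijs}$ and $B_{ij}$ by zeros, so that \eqref{eq:comm} holds for
the $Y_i$, and put $\diver_YV=\sum_iY_iV_i+b\cdot V$. Let $g>0$ be a smooth
function on $[0,\infty)$, constant near $0$, such that $g(\rho)=\rho^{p-2}$ for
$\rho\ge\kappa$ and $(p-2)g\le\rho g'\le0$, and let $A(\xi)=g(\abs\xi)\xi$.

\begin{lemma}\label{lem:obst}
There are $z\in W_0^{1,p}(Q)\cap C^1(Q)\cap W^{2,2}_{\loc}(Q)$ and
$0\le\mu\in L^\infty(Q)$ such that $0\le z\le w$, $\mu=0$ a.e.\ outside
$K=\{z=w\}$, and
\begin{equation}\label{eq:obst}
\diver_YA(Yz)=\mu-\Lambda\qquad\text{in }Q.
\end{equation}
With $\rho=\abs{Yz}$ and $\lambda=D_tz$, the following hold.
\begin{itemize}
\item[(i)] $\int_Q\rho^p\le C$ and $\abs\lambda\le L$.
\item[(ii)] $\int_{\{\rho>\kappa\}}\mathcal D\le C$, where
$\mathcal D=\rho^{p-2}\abs\lambda^{p-2}\abs{Y\lambda}^2$ if $\lambda\neq0$ and
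$\mathcal D=0$ otherwise.
\item[(iii)] If $\psi\in C_0^\infty(Q)$ and $\psi\le w$, then
$\Lambda\int_Q(\psi-z)\le\int_Q\abs{Y\psi}^p$.
\end{itemize}
\end{lemma}

Notice that $Y\lambda=0$ a.e.\ in $\{\lambda=0\}$. The last lemma provides the
weight. In it $x$, $\lambda$ and $\rho$ are independent variables, and this is
the only place where the relation between $p$ and $k$ is used.

\begin{lemma}\label{lem:weight}
There are a positive $C^1$ function $r(x,\lambda,\rho)$, defined for
$x\in\overline O$, $\abs\lambda\le L$ and $\rho>0$, and a function $W\in L^1(O)$
with $W\ge1$, both independent of $\kappa$, such that
\[
h=r\rho^{p-3}\qquad\text{and}\qquad\vartheta=\rho\,\partial_\rho\log r
\]
satisfy, for a.e.\ $x$ and all $\lambda$ and $\rho$,
\begin{itemize}
\item[(i)] $r\le\min(1,\rho^{p-1})$, \ $r\abs\lambda\abs B\le\rho$ \ and \
$0\le\vartheta\le1$;
\item[(ii)] $h\rho^2\abs{D_\lambda\log r}^2\le C\rho^{p-2}\abs\lambda^{p-2}$;
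\item[(iii)] $h\big((1-\vartheta)\abs\lambda^2\abs B^2+\rho^2\abs{D_x\log r}^2
+\rho\abs\lambda\abs{DB}\big)\le C(W+\rho^{p-1})$;
\item[(iv)] $\rho^{p-1}/r\le h\abs\lambda^2\abs B^2+C(W+\rho^{p-1})$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z$ be as in Lemma \ref{lem:obst}, and write $\xi=Yz$ and
$G_{ij}=Y_i\xi_j$. Where $\rho>0$, let
\[
e=\xi/\rho,\qquad\alpha=Ge\cdot e,\qquad\phi=\tr G+(p-2)\alpha .
\]
Then $Y\rho=Ge$, and \eqref{eq:obst} reads
\begin{equation}\label{eq:pointwise}
\rho^{p-2}(\phi+b\cdot\xi)=\mu-\Lambda\qquad\text{a.e.\ in }\{\rho>\kappa\}.
\end{equation}
By \eqref{eq:comm},
\begin{equation}\label{eq:skew}
\abs{G-G^T-\lambda\cdot B}\le C\rho .
\end{equation}

\medskip\noindent\emph{Step 1: the contact set.} We claim that
\begin{equation}\label{eq:contact}
\phi+b\cdot\xi\le C\kappa(1+\rho+\abs G)\qquad\text{and}\qquad
\abs G\le C\kappa^{-12}
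\end{equation}
a.e.\ in $K\cap Z\cap\{\rho>\kappa\}$. By Aleksandrov's theorem
\cite[Section 6.4]{eg}, $w$ is twice differentiable a.e. Since approximate
derivatives of two functions agree a.e.\ on the set where the functions agree,
we have $Dz=Dw$ and $D^2z=D^2w$ a.e.\ in $K$. Fix such a point $(x,t)$, and take
$(y,s)$ from Lemma \ref{lem:conv} (iv).

Let $\tilde\xi$ and $\tilde G$ be obtained by applying $X_i$ and $X_iX_j$, with
their coefficients evaluated at $y$, to the jet $(Dz,D^2z)(x,t)$. We extend them
by zeros to $n+d$ dimensions. From $\abs\lambda\le L$ and the definition of the
$Y_i$ we get
\[
\abs{Dz}\le C(1+\rho),\qquad\abs{D^2z}\le C\kappa^{-4}(1+\rho+\abs G).
\]
As $\abs{x-y}\le C\kappa^6$ and $\rho>\kappa$, it follows that
\[
\abs{\tilde\xi-\xi}\le C\kappa^6(1+\rho)+L\kappa^2\le C\kappa\rho,
\qquad
\abs{\tilde G_{ij}-G_{ij}}\le C\kappa^2(1+\rho+\abs G)
\]
for $i,j\le n$. In particular $\tilde\xi\ne0$, and
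$\tilde e=\tilde\xi/\abs{\tilde\xi}$ satisfies $\abs{\tilde e-e}\le C\kappa$.
Every element of the subjet is the jet of a $C^2$ function touching from below,
see \cite{cil}, so Definition \ref{def:visc} gives
\[
\tr\tilde G+(p-2)\tilde G\tilde e\cdot\tilde e+b(y)\cdot\tilde\xi\le0 .
\]
The remaining diagonal entries of $G$ are
$\kappa^4\partial_{t_l}^2w\le C\kappa^4$. This proves the first inequality in
\eqref{eq:contact}.

For the second one, Lemma \ref{lem:conv} (ii) gives $\rho\le C\kappa^{-6}$ and
$G^s\le C\kappa^{-12}I$, where $G^s$ is the symmetric part of $G$. By
\eqref{eq:pointwise},
\[
\tr\big((I+(p-2)e\otimes e)G^s\big)=\phi\ge-C(\rho^{2-p}+\rho).
\]
The eigenvalues of $I+(p-2)e\otimes e$ lie in $[p-1,1]$, and hence
$\abs{G^s}\le C\kappa^{-12}$. The antisymmetric part is controlled by
\eqref{eq:skew}, and \eqref{eq:contact} follows.

Since $\mu\ge0$, and $\mu=0$ outside $K$, we conclude from \eqref{eq:pointwise}
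and \eqref{eq:contact} that a.e.\ in $Z\cap\{\rho>\kappa\}$
\begin{align}
\abs\phi&\le C(\rho^{2-p}+\rho)+C\kappa\abs G\,\mathbf 1_K,\label{eq:phi}\\
\mu-\Lambda&\le C\kappa\rho^{p-2}(1+\rho+\abs G).\label{eq:mu}
\end{align}

\medskip\noindent\emph{Step 2: the derivative of the flux.} Let
$0\le\zeta\in C_0^\infty(Z)$. We will show that
\begin{equation}\label{eq:flux}
\int_{\{\rho>2\kappa\}}\zeta^2\rho^{p-2}\abs G\le C .
\end{equation}
Consider the vector field $V=G\xi-(\tr G)\xi$. If $z$ is smooth, then
\[
\sum_jY_jV_j=\abs G^2-(\tr G)^2
+\sum_{i,j}\xi_i\big(Y_j[Y_j,Y_i]z+[Y_j,Y_i]Y_jz\big).
\]
As $D_t$ commutes with every $Y_j$, \eqref{eq:comm} shows that the last sum
contains no third derivatives of $z$, and that
\begin{equation}\label{eq:bochner}
\begin{split}
\diver_YV&=\abs G^2-(\tr G)^2+R,\\
\abs R&\le C\rho\big(\rho+\abs G+\abs\lambda\abs{DB}+\abs B\abs{Y\lambda}\big).
\end{split}
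\end{equation}
By mollification, \eqref{eq:bochner} holds in the sense of distributions for
$z\in C^1\cap W^{2,2}_{\loc}$, and it can be tested with continuous, compactly
supported functions in $W^{1,2}$. We use
\[
\zeta^2\chi(\rho)\,h(x,\lambda,\rho),\qquad
\chi(\rho)=\min\big(1,(\rho/\kappa-1)_+\big)^{13}.
\]

Write $Ge=\alpha e+v$ and $G^Te=\alpha e+v'$, and let $G'$ be the block of $G$
corresponding to $e^\perp$, so that
$\abs G^2=\alpha^2+\abs v^2+\abs{v'}^2+\abs{G'}^2$. Since
$\tr G=(2-p)\alpha+\phi$, we have
\[
V\cdot Y\rho=\rho\big((p-1)\alpha^2+\abs v^2-\alpha\phi\big)\ge-C\rho\phi^2 .
\]
Moreover, $\abs V\le C\rho\abs G$ and $\rho\,\partial_\rho h=(p-3+\vartheta)h$.
Therefore
\begin{equation}\label{eq:tested}
\begin{split}
\int\zeta^2\chi h\,\mathcal Q\le{}&C\int\zeta^2\rho\chi'h\phi^2
+\int\zeta^2\chi h\abs R\\
&+C\int\zeta\chi h\rho\abs G\big(\zeta\abs{D_x\log r}
+\zeta\abs{D_\lambda\log r}\abs{Y\lambda}+\abs{Y\zeta}\big),
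\end{split}
\end{equation}
where
\[
\begin{split}
\mathcal Q&=\abs G^2-(\tr G)^2+(p-3+\vartheta)
\big((p-1)\alpha^2+\abs v^2-\alpha\phi\big)\\
&=\abs{G'}^2+(p-1)\vartheta\alpha^2+\abs{v'}^2+(p-2+\vartheta)\abs v^2
-(1-p+\vartheta)\alpha\phi-\phi^2 .
\end{split}
\]

Let us bound $\mathcal Q$ from below. Since $\tr G'=\phi-(p-1)\alpha$, we have
$\alpha^2\le C(\abs{G'}^2+\phi^2)$. If $1-\vartheta\le\frac{p-1}2$, the
coefficient of $\abs v^2$ is at least $\frac{p-1}2$. In the opposite case we use
$2-p<1$ to get
\[
\abs{v'}^2-(2-p)\abs v^2\ge c\big(\abs v^2+\abs{v'}^2\big)-C\abs{v-v'}^2,
\]
and $\abs{v-v'}\le\abs\lambda\abs B+C\rho$ by \eqref{eq:skew}. In both cases,
\begin{equation}\label{eq:coercive}
\mathcal Q\ge c\abs G^2
-C\big(\phi^2+\rho^2+(1-\vartheta)\abs\lambda^2\abs B^2\big).
\end{equation}

By Lemma \ref{lem:weight} (i), we have $h\rho^2\le\rho^{p-1}$,
$h\rho^{4-2p}\le1$ and
\[
h\rho\abs B\abs{Y\lambda}
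\le\mathcal D+\Big(\frac{r\abs\lambda\abs B}{\rho}\Big)^{2-p}(r\abs B)^p
\le\mathcal D+C .
\]
We insert \eqref{eq:coercive} into \eqref{eq:tested} and apply Young's
inequality to the terms that are linear in $\abs G$. With Lemma
\ref{lem:weight} (ii) and (iii), and with \eqref{eq:phi}, this gives
\[
\int\zeta^2\chi h\abs G^2\le
C\int_{Z\cap\{\rho>\kappa\}}\big(W+\rho^{p-1}+\mathcal D\big)
+C\kappa^2\int_{K\cap\{\rho>\kappa\}}\zeta^2(\chi+\rho\chi')h\abs G^2 .
\]
The first integral on the right is bounded by Lemma \ref{lem:obst}. For the
second, observe that for every $\delta>0$
\[
\kappa^2(\chi+\rho\chi')\le27\kappa^2\chi^{12/13}
\le\delta\chi+C_\delta\kappa^{26}.
\]
The term with $\delta\chi$ is absorbed in the left-hand side, which is finite.
The other one is bounded, because $h\le\rho^{2p-4}\le\kappa^{-2}$ and, by
\eqref{eq:contact}, $\abs G^2\le C\kappa^{-24}$ on the set in question. Thus
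\begin{equation}\label{eq:weighted}
\int_{\{\rho>2\kappa\}}\zeta^2h\abs G^2\le C .
\end{equation}

Finally, \eqref{eq:H} and \eqref{eq:skew} imply
$\abs\lambda\abs B\le C(\abs G+\rho)$. Hence, by Lemma \ref{lem:weight} (iv),
\[
\rho^{p-2}\abs G\le h\abs G^2+\frac{\rho^{p-1}}r
\le C\big(h\abs G^2+W+\rho^{p-1}\big),
\]
and \eqref{eq:flux} follows from \eqref{eq:weighted}.

\medskip\noindent\emph{Step 3: removal of the characteristic set.} Let
$\sigma(\rho)$ be $0$ for $\rho\le2\kappa$, $1$ for $\rho\ge\sqrt\kappa$, and
affine in $\log\rho$ in between. Then
$0\le\rho\sigma'\le C/\abs{\log\kappa}$. The truncated flux
$\mathcal S=\sigma(\rho)\rho^{p-2}\xi$ satisfies
\begin{equation}\label{eq:close}
\big\lvert\mathcal S-\abs\xi^{p-2}\xi\big\rvert\le\kappa^{(p-1)/2},
\end{equation}
and \eqref{eq:mu} gives, in $Z$,
\begin{equation}\label{eq:almost}
\begin{split}
\diver_Y\mathcal S&=\sigma(\mu-\Lambda)+\sigma'\rho^{p-1}\alpha\\
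&\le\gamma:=C\Big(\frac{\rho^{p-2}\abs G}{\abs{\log\kappa}}
+\kappa^{p-1}+\kappa\rho^{p-1}\Big)\mathbf 1_{\{\rho>2\kappa\}} .
\end{split}
\end{equation}
By \eqref{eq:flux}, $\gamma\to0$ in $L^1_{\loc}(Z)$ as $\kappa\to0$, for fixed
$\nu$ and $\Lambda$.

\medskip\noindent\emph{Step 4: passing to the limit.} Fix $\nu$. As $u_\nu$ is
lower semicontinuous and positive, there are $\psi_j\in C_0^\infty(Q)$ with
$\psi_j<u_\nu$ on $\overline Q$ and $\psi_j\to u_\nu$ in $L^1(Q)$. By
compactness, $\psi_j\le w$ when $\kappa$ is small. We first choose $\Lambda_j$
large and then $\kappa_j\to0$ small. By Lemma \ref{lem:obst} (iii) and Step 3,
this can be done so that the corresponding functions satisfy
\[
z_j\le u_\nu,\qquad z_j\to u_\nu\ \text{ in }L^1(Q),\qquad
\gamma_j\to0\ \text{ in }L^1_{\loc}(Z).
\]

Testing \eqref{eq:almost} with $\zeta^p(M-z_j)$, and using
$\mathcal S\cdot\xi\ge\rho^p-1$ and $\abs{\mathcal S}\le\rho^{p-1}$, we obtain
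the Caccioppoli estimate
\begin{equation}\label{eq:cacc}
\limsup_{j\to\infty}\int\zeta^p\rho_j^p\le C_1,
\end{equation}
where $C_1$ does not depend on $\nu$. Thus $Xu_\nu\in L^p_{\loc}(Z)$. Since
$u_\nu$ is Lipschitz in $t$, it belongs to $W^{1,p}_{\loc}(Z)$. Put
$\Xi=(Xu_\nu,0)$. As $L$ is independent of $j$, we have
$\xi_j\rightharpoonup\Xi$ weakly and $Yu_\nu\to\Xi$ strongly in
$L^p_{\loc}(Z)$.

Next we test \eqref{eq:almost} with $\zeta(u_\nu-z_j)\ge0$. Together with
\eqref{eq:close} and the weak convergence, this yields
\[
\limsup_{j\to\infty}\int\zeta
\big(\abs{\xi_j}^{p-2}\xi_j-\abs\Xi^{p-2}\Xi\big)\cdot(\xi_j-\Xi)\le0 .
\]
By strict monotonicity, $\xi_j\to\Xi$ a.e.\ along a subsequence, and so
$\mathcal S_j\rightharpoonup\abs\Xi^{p-2}\Xi$ in $L^q_{\loc}(Z)$. It now follows
from \eqref{eq:almost} that $u_\nu$ is a weak supersolution in $Z$.

It remains to let $\nu\to0$. By \eqref{eq:cacc}, $Xu_\nu\rightharpoonup Xu$ in
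$L^p_{\loc}(Z)$. We test the inequality for $u_\nu$ with
$\zeta(u_{\nu'}-u_\nu)$, where $\nu'<\nu$, and let $\nu'\to0$ to get
\[
\int\zeta\abs{Xu_\nu}^{p-2}Xu_\nu\cdot(Xu_\nu-Xu)
\le\int(u-u_\nu)\abs{Xu_\nu}^{p-2}Xu_\nu\cdot X\zeta .
\]
The right-hand side tends to zero. As above, $Xu_\nu\to Xu$ a.e.\ along a
sequence, and $u$ is a weak supersolution in $Z$.
\end{proof}

For smooth fields we may take $k$ as large as we like. Combined with Lemma
\ref{lem:easy}, this gives the equivalence in the whole singular range.

\begin{theorem}\label{thm:smooth}
Suppose that the fields \eqref{eq:fields} are smooth and satisfy \eqref{eq:H},
and let $1<p<2$. A continuous function is a viscosity (super)solution to
\eqref{eq:plap} if and only if it is a weak (super)solution.
\end{theorem}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm:main}, the following are true.
\begin{itemize}
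\item[(i)] If $u\in C^1(\Omega)$ is a weak solution in $\{Xu\ne0\}$, then it is a
weak solution in $\Omega$.
\item[(ii)] Let $\Omega$ be bounded, and let $u,v\in C(\overline\Omega)$ be a
viscosity supersolution and a viscosity subsolution, respectively. If $v\le u$
on $\partial\Omega$, then $v\le u$ in $\Omega$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), a test function with $X\varphi\ne0$ can touch $u$ only in $\{Xu\ne0\}$.
So $u$ is a viscosity solution in $\Omega$ by Lemma \ref{lem:easy}, and Theorem
\ref{thm:main} applies.

In (ii), we test the weak inequalities for $u$ and $v$ with
$\psi=(v-u-\delta)_+$, $\delta>0$, and find that $X\psi=0$. Some combination of
the $X_i$ has the form $\tilde X=\partial_{x_1}+\tilde F(x)\cdot D_t$. This field
is divergence free, so $\int\psi=-\int x_1\tilde X\psi=0$.
\end{proof}

\section{The case $1<p<1+\frac1k$}\label{sec:neg}

Below the threshold, the characteristic set can carry a source. The example is a
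flow out of a Cantor set, in the style of Whitney's function that is not
constant on a connected critical set \cite{w}.

\begin{theorem}\label{thm:counter}
Let $1<p<1+\frac1k$. There are an open square $U\subset\R^2$ and
$F\in C^k(\R^2;\R^2)$ such that, for the fields
\[
X_i=\partial_{x_i}+F_i(x)\,\partial_t,\qquad i=1,2,
\]
the function $u(x,t)=t$ is a viscosity solution but not a weak supersolution to
\eqref{eq:plap} in $U\times\R$.
\end{theorem}

\begin{proof}
Since $\frac1{p-1}>k$, we can choose an integer $J$ so large that
$\ell=\frac1{2J}$ and $\beta=\frac2J$ satisfy
\begin{equation}\label{eq:J}
\beta^{1/(p-1)}<\ell^k .
\end{equation}
Divide the closed unit square $S_0$ into $J^2$ equal cells, and place a closed
square of side $\ell$ at the center of each. These are the children of $S_0$.
Repeating the procedure inside each square, we obtain $J^{2j}$ squares of
generation $j$, of side $\ell^j$, which shrink to a Cantor set $E$. For a square
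$S$ of generation $j$, let $T_S$ be the homothety, with ratio $\ell^{-j}$, that
maps $S$ onto $S_0$.

Take a smooth $\varphi\ge0$ with integral one, supported in the interior of
$S_0$ away from its children, and put $\varphi_S=(J\ell)^{-2j}\varphi\circ T_S$.
Then $\int\varphi_S=J^{-2j}$. Let $H$ be the interior of $S_0$ with the squares
of the second generation removed. This open set is connected, and the function
$\sum_S\varphi_S-\varphi$, summed over the children of $S_0$, has integral zero
and compact support in $H$. It is therefore the divergence of some
$V\in C_0^\infty(H;\R^2)$. As $\beta=(J^2\ell)^{-1}$, the fields
$V_S=\beta^jV\circ T_S$ satisfy
\[
\diver V_S=\sum_{S'\text{ child of }S}\varphi_{S'}-\varphi_S .
\]

Let $V^j$ be the sum of the $V_S$ over the generations $0,\dots,j$. Then $V^j$
converges uniformly to a field $V^\infty$ that vanishes on $E$ and is smooth
outside $E$. The sums of the divergences telescope, and we get
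\begin{equation}\label{eq:source}
\diver V^\infty=\mathfrak m-\varphi,
\end{equation}
where $\mathfrak m$ is the probability measure on $E$ that gives the mass
$J^{-2j}$ to each square of generation $j$.

The inverse $\Psi$ of the map $\xi\mapsto\abs\xi^{p-2}\xi$ is smooth away from
the origin and homogeneous of degree $\frac1{p-1}>k$. Hence it is of class
$C^k$. Let $F^j=\Psi(V^j)$ and $F=\Psi(V^\infty)$. For $j\ge1$, the difference
$F^j-F^{j-1}$ is supported in the interiors of the squares of generation $j$. On
such a square $S$, with parent $\hat S$, we have $V^{j-1}=V_{\hat S}$ and
$V^j=V_{\hat S}+V_S$. Thus
\[
F^j-F^{j-1}=\beta^{j/(p-1)}\tilde F\circ T_S\qquad\text{on }S,
\]
where $\tilde F$ is one of $J^2$ fixed maps of class $C^k$. Consequently
\[
\|F^j-F^{j-1}\|_{C^k}\le C\big(\beta^{1/(p-1)}\ell^{-k}\big)^j,
\]
and $F\in C^k$ by \eqref{eq:J}.

Let $U$ be the interior of a child of $S_0$, so that $\varphi=0$ in $U$. For
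$u=t$ we have $Xu=F$ and $\abs{Xu}^{p-2}Xu=V^\infty$. Since $F=0$ on $E$,
\eqref{eq:source} shows that $\Delta_pu=0$ classically at the points of
$U\times\R$ where $Xu\ne0$. As $u$ is smooth, it is a viscosity solution. On the
other hand,
\[
\int\abs{Xu}^{p-2}Xu\cdot X\psi=-\iint\psi\,d\mathfrak m\,dt
\]
for $\psi\in C_0^\infty(U\times\R)$, and this is negative for a suitable
$\psi\ge0$.
\end{proof}

\begin{remark}
In the example $d=1$, so \eqref{eq:H} holds; H\"ormander's condition does not.
We have $DF=0$ wherever $F=0$, because $D\Psi(0)=0$ and each $F^j$ vanishes near
$E$. Hence $X^2u=0$ on the characteristic set, and $u$ remains a viscosity
solution if one also tests at characteristic points with the semicontinuous
envelopes of the normalized operator $\abs{Xu}^{2-p}\Delta_pu$. The example
shows that Corollary \ref{cor} (i) fails below the threshold as well.
\end{remark}

\appendix

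\section{Infimal convolutions}\label{sec:infconv}

Only part (iii) of Lemma \ref{lem:conv} depends on the precise value of $q$. For
the other parts, compare the appendix of \cite{jj}.

\begin{proof}[Proof of Lemma \ref{lem:conv}]
Part (i) holds because $u$ is bounded and lower semicontinuous. The function $w$
is the minimum of the functions
\[
\varphi_{y,s}(x,t)=u(y,s)+\frac{\abs{x-y}^2}{\kappa^{12}}
+\frac1\nu\sum_l\abs{t_l-s_l}^q,
\]
which are of class $C^2$ since $q>2$. At a minimizing pair $(y,s)$ we have
\begin{equation}\label{eq:near}
\abs{x-y}^2\le M\kappa^{12},\qquad\abs{t_l-s_l}^q\le M\nu .
\end{equation}
Thus only pairs with $\abs{t-s}\le C$ matter locally, and the bounds in (ii)
follow from those for $\varphi_{y,s}$. The same argument applies to $u_\nu$.

To prove (iii), let $\tau$ be $a$ times the $l$-th coordinate vector, let $(y,s)$
be minimizing at $(x,t)$, and put $\eta=t_l-s_l$. Then
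\[
w_{\pm\tau}(x,t)-w(x,t)\le\frac1\nu\big(\abs{\eta\pm a}^q-\abs\eta^q\big).
\]
As $\theta$ is increasing, it is enough to show that
\[
\theta\big(\abs{\eta+a}^q-\abs\eta^q\big)
+\theta\big(\abs{\eta-a}^q-\abs\eta^q\big)\le C\abs a^p .
\]
Both sides are homogeneous of degree $q(p-1)=p$ in $(\eta,a)$, so we may take
$a=1$. The left-hand side is then continuous and even in $\eta$. Since
$(q-1)(p-1)=1$, its two terms equal $\pm q^{p-1}\eta+O(1)$ as $\eta\to+\infty$.
Hence it is bounded.

For (iv), let $(y,s)$ be minimizing at $(x,t)\in Z$. If $\nu$ and $\kappa$ are
small, then $(y,s)\in O\times(-T,T)^d$ by \eqref{eq:near}. For small
$H\in\R^{n+d}$,
\[
w\big((x,t)+H\big)-w(x,t)\le u\big((y,s)+H\big)-u(y,s),
\]
and the claim follows from the second order expansion of $w$.
\end{proof}

\section{The obstacle problem}\label{sec:obst}

We construct $z$ by the bounded penalization of Lewy and Stampacchia, see
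\cite[Chapter IV]{ks}. Let $\Phi$ be the convex function with $D\Phi=A$ and
$\Phi(0)=0$. The conditions on $g$ imply
\[
(p-1)g(\abs\xi)I\le DA(\xi)\le g(\abs\xi)I,\qquad
0\le\Phi(\xi)\le\abs\xi^p .
\]

\begin{proof}[Proof of Lemma \ref{lem:obst}]
In the existence part, the constants may depend on $\kappa$. The matrix $DA$ is
positive and bounded, and $w$ is Lipschitz and semiconcave. Mollifying $w$, we
therefore see that $\diver_YA(Yw)\le C_0$ in the sense of distributions for some
$C_0\ge0$. Let $H_j(s)=\min(1,(1+js)_+)$. Minimizing a convex and coercive
functional, we find $z_j\in W_0^{1,p}(Q)$ with
\[
\diver_YA(Yz_j)=\mu_j-\Lambda,\qquad\mu_j=(C_0+\Lambda)H_j(z_j-w).
\]
Testing with $(z_j-w)_+$ shows that $z_j\le w$. Since $w\ge1$, we have $\mu_j=0$
where $z_j<0$, and testing with $(-z_j)_+$ shows that $z_j\ge0$.

In Euclidean coordinates the equation reads
$\diver\mathcal A(x,Dz_j)=\mu_j-\Lambda$, where $\mathcal A\in C^1$,
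$\mathcal A(x,0)=0$, the symmetric matrix $D_\pi\mathcal A(x,\pi)$ is comparable
to $(1+\abs\pi)^{p-2}I$, and
$\abs{D_x\mathcal A}\le C(1+\abs\pi)^{p-2}\abs\pi$. Bounded solutions of such
equations with bounded right-hand side satisfy interior $C^{1,\delta}$ estimates
for some $\delta>0$, see \cite[Theorem 1]{to}. Once the gradient is bounded the
equation is uniformly elliptic, and difference quotients give interior $W^{2,2}$
estimates. These bounds, and the one in $W_0^{1,p}(Q)$, are uniform in $j$. A
subsequence of $(z_j,\mu_j)$ thus converges to a pair $(z,\mu)$ that solves
\eqref{eq:obst}. As $\mu_j=0$ where $z_j<w-\frac1j$, we have $\mu=0$ a.e.\
outside $K$.

From now on the constants are again independent of $\kappa$. Testing
\eqref{eq:obst} with $z$, and using $z\ge1$ on $K$, we get
\begin{equation}\label{eq:mass}
\int_QA(Yz)\cdot Yz+\int_Q\mu\le\Lambda M\abs Q .
\end{equation}
This proves the first part of (i). For (iii), we test with $\psi-z$. Since
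$\mu(\psi-z)\le0$ and $\Phi$ is convex,
\[
\Lambda\int_Q(\psi-z)\le\int_QA(Yz)\cdot(Y\psi-Yz)\le\int_Q\Phi(Y\psi).
\]

The remaining estimates use the invariance in $t$. Let $\Theta$ be Lipschitz and
nondecreasing with $\Theta(0)=0$. We subtract \eqref{eq:obst} from its translate
and test with $\Theta(z_\tau-z)\in W^{1,p}_0(Q)$. On $K$ we have
$z_{\pm\tau}-z\le w_{\pm\tau}-w$, and hence
\begin{equation}\label{eq:diff}
\begin{split}
\int_Q\big(A(Yz_\tau)-A(Yz)\big)\cdot Y\Theta(z_\tau-z)
&=\int_Q\mu\big(\Theta(z_\tau-z)-\Theta(z-z_{-\tau})\big)\\
&\le\int_Q\mu\big(\Theta(w_\tau-w)-\Theta(w-w_{-\tau})\big).
\end{split}
\end{equation}
For $\Theta(s)=(s-L\abs\tau)_+$ the right-hand side vanishes. So
$z_\tau-z\le L\abs\tau$, which completes the proof of (i).

Now let $\tau$ be parallel to the $l$-th axis, and take
$\Theta(s)=\min(\abs s^{p-2},j)s$ with $j\to\infty$. By Fatou's lemma, Lemma
\ref{lem:conv} (iii) and \eqref{eq:mass}, inequality \eqref{eq:diff} gives
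\[
\int_{\{z_\tau\ne z\}}\abs{z_\tau-z}^{p-2}
\big(A(Yz_\tau)-A(Yz)\big)\cdot(Yz_\tau-Yz)\le C\abs\tau^p .
\]
We divide by $\abs\tau^p$ and let $\tau\to0$ along a sequence for which the
difference quotients of $Yz$ converge a.e. Another application of Fatou's lemma
yields
\[
\int_{\{\lambda_l\ne0\}}g(\rho)\abs{\lambda_l}^{p-2}\abs{Y\lambda_l}^2\le C .
\]
Since $Y\lambda_l=0$ a.e.\ in $\{\lambda_l=0\}$, and
$\abs\lambda^{p-2}\le\abs{\lambda_l}^{p-2}$, summing over $l$ gives (ii).
\end{proof}

\section{The weight}\label{sec:weight}

We need the following result of Tarama \cite{t}; see \cite{gg} for a stronger
version in several variables. If $i\ge1$ is an integer and $f$ is a real-valued
function of class $C^i$ in an open subset of $\R^n$, then
$\abs f^{1/i}\in W^{1,1}_{\loc}$. In particular,
\begin{equation}\label{eq:tarama}
\abs{Df}\abs f^{\frac1i-1}\mathbf 1_{\{f\ne0\}}\in L^1_{\loc}.
\end{equation}

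\begin{proof}[Proof of Lemma \ref{lem:weight}]
Let $P_j=\abs{D^jB}$ for $0\le j\le k-1$, and put
\[
W=1+\sum_{j=1}^{k-1}P_j\,P_{j-1}^{\frac1{k-j}-1}\,\mathbf 1_{\{P_{j-1}\neq0\}}.
\]
The components of $D^{j-1}B$ are of class $C^{k-j}$, so $W\in L^1(O)$ by
\eqref{eq:tarama}. We discard the null set of those $x$ for which $P_{j-1}=0$ and
$P_j\ne0$ for some $j$. With $N=2k$, we define $r$ by
\begin{equation}\label{eq:r}
r^{-N}=1+\rho^{(1-p)N}
+\sum_{j=0}^{k-2}\Big(\frac{\abs\lambda P_j}\rho\Big)^{\frac N{j+1}} .
\end{equation}
The exponents in the sum exceed $2$, and so $r\in C^1$. Let
\[
\eps_j=\frac{\abs\lambda P_jr^{j+1}}\rho\quad(0\le j\le k-1),\qquad
\omega_j=\eps_j^{N/(j+1)}\quad(0\le j\le k-2).
\]
Then \eqref{eq:r} says that
\begin{equation}\label{eq:shares}
1=r^N+(r\rho^{1-p})^N+\sum_{j=0}^{k-2}\omega_j .
\end{equation}
Hence $r\le\min(1,\rho^{p-1})$, and $\omega_j\le\eps_j^2\le1$ for $j\le k-2$.
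Since $p-1\ge\frac1k$, we also have $r\le\rho^{1/k}$, and therefore
$\eps_{k-1}\le C$.

Differentiating \eqref{eq:r}, and using $\eps_jP_{j+1}=P_j\eps_{j+1}/r$, we
obtain
\begin{gather*}
\vartheta=(p-1)(r\rho^{1-p})^N+\sum_{j=0}^{k-2}\frac{\omega_j}{j+1}
\in[\omega_0,1],\\
\abs{D_x\log r}\le\frac1r\sum_{j=1}^{k-1}\eps_j,\qquad
\abs{D_\lambda\log r}\le C\min\Big(\frac1{\abs\lambda},\frac r\rho\Big).
\end{gather*}
This proves (i). It also proves (ii), because
\[
r\rho\abs{D_\lambda\log r}^2\le Cr\rho\abs\lambda^{p-2}(r/\rho)^p
\le C\abs\lambda^{p-2}.
\]

Let $\mathcal E=r+r\rho^{1-p}+\sum_{j=1}^{k-1}\eps_j$. By \eqref{eq:shares},
$1-\vartheta\le1-\omega_0\le\mathcal E$. The left-hand side of (iii) equals
\[
\frac{\rho^{p-1}}r\big((1-\vartheta)\eps_0^2+r^2\abs{D_x\log r}^2+\eps_1\big)
\le C\,\frac{\rho^{p-1}}r\,\mathcal E,
\]
and
\[
\frac{\rho^{p-1}}r\le\frac{\rho^{p-1}}r\big(\eps_0^2+\mathcal E\big)
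=h\abs\lambda^2\abs B^2+\frac{\rho^{p-1}}r\,\mathcal E .
\]
So (iii) and (iv) both follow once we show that
$\rho^{p-1}\mathcal E/r\le C(W+\rho^{p-1})$. The first two terms of $\mathcal E$
contribute $\rho^{p-1}+1$. For $1\le j\le k-1$ we have to estimate
\[
\frac{\rho^{p-1}}r\,\eps_j=\rho^{p-2}\abs\lambda P_jr^j .
\]
This is bounded if $\rho\ge1$, and it vanishes if $\abs\lambda P_{j-1}=0$.
Otherwise, let $i=k-j$. From $\eps_{j-1}\le1$ and $r\le\rho^{1/k}$ we get
\[
r^j\le\Big(\frac\rho{\abs\lambda P_{j-1}}\Big)^{1-\frac1i}\rho^{\frac j{ki}},
\]
and therefore
\[
\rho^{p-2}\abs\lambda P_jr^j
\le\rho^{p-1-\frac1k}\abs\lambda^{\frac1i}P_jP_{j-1}^{\frac1i-1}\le CW,
\]
because $\rho<1$ and $p\ge1+\frac1k$.
\end{proof}

\end{document}
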